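# Global smooth solutions uniformly in the viscosity and the inviscid limit for the compressible Navier–Stokes–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the compressible Navier–Stokes–Maxwell system for electrons in $\mathbb R^3$ with viscosity $0<\varepsilon\le1$. We prove that perturbations of the constant equilibrium of a small size independent of $\varepsilon$ give global smooth solutions, provided that the generalized vorticity $\operatorname{curl}u-B$ is initially $\mathcal O(\varepsilon)$. As $\varepsilon\to0$, these solutions converge uniformly on $[0,\infty)\times\mathbb R^3$ to a global smooth solution of the Euler–Maxwell system. The sound speed is arbitrary, and the data need not be electrically neutral. The proof splits the solution into a dispersive part and a dissipated correction of size $\varepsilon$. It uses spherically averaged Strichartz estimates, local energy decay, a normal form and negative Sobolev norms.

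## 1. Introduction and Main Results

### 1.1. Introduction

A viscous electron fluid in a fixed background of ions is governed by the compressible Navier–Stokes–Maxwell system

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1.1}$$

$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)+\rho(E+u\times B)=\varepsilon\mathcal Lu,\tag{1.2}$$

$$\partial_tE-\operatorname{curl}B=\rho u,\qquad \partial_tB+\operatorname{curl}E=0,\tag{1.3}$$

$$\operatorname{div}E=1-\rho,\qquad \operatorname{div}B=0,\tag{1.4}$$

on $(0,\infty)\times\mathbb R^3$. The unknowns are the density $\rho$, the velocity $u$ and the electromagnetic field $(E,B)$. The pressure is smooth near $1$, with $c^2:=P'(1)>0$, and

$$\mathcal Lu=\mu\Delta u+(\mu+\nu)\nabla\operatorname{div}u,\qquad \mu>0,\quad 2\mu+\nu>0.$$

We write $n=\rho-1$ and $U=(n,u,E,B)$, and prescribe $U(0)=U_0$. The constraints (1.4) are propagated in time.

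For fixed viscosity, Duan [4] obtained global solutions near $U=0$ and their decay rates. Liu and Su [15] treated the non-isentropic system. In such arguments the dissipation absorbs the nonlinearity, so the admissible size of the data vanishes with $\varepsilon$.

For $\varepsilon=0$ one obtains the Euler–Maxwell system. It preserves the vanishing of the generalized vorticity

$$Y:=\operatorname{curl}u-B.$$

When $Y=0$, it is a quasilinear Klein–Gordon system with two speeds and with space-time resonances. Small global solutions were constructed by Germain and Masmoudi [5] for generic speeds, and by Ionescu and Pausader [12] for all speeds and neutral, localized data. See [3] for two dimensions and [6] for two fluids. When $Y\neq0$, Ionescu and Lie [11] obtained a lifespan inversely proportional to the size of $Y$.

Stability uniformly in the viscosity is known for a few models. Cai, Lei, Lin and Masmoudi [1] proved it for incompressible viscoelasticity. Rousset and Sun [17] proved it for the three-dimensional Navier–Stokes–Poisson system, and proposed extending their approach to other systems with a dispersive inviscid counterpart. Sun [19] obtained long-time bounds in two dimensions. Recently, Świerczewska-Gwiazda, Xu and Zhang [20] treated Riesz interactions and justified the inviscid limit globally in time. The forces in [17, 19, 20] are all electrostatic. To our knowledge, the problem for the full Maxwell coupling has remained open. Our results can be summarized as follows.

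**Theorem 1.1.** *Suppose that $U_0$ is small, independently of $\varepsilon$, in a Sobolev norm containing four angular derivatives, and that $Y_0$ is small compared with $\varepsilon$. Then (1.1)–(1.4) has a unique global smooth solution, with bounds independent of $\varepsilon$, and $Y=\mathcal O(\varepsilon)$ for all time. If the data converge as $\varepsilon\to0$, then the solutions converge uniformly in space and time to a global solution of the Euler–Maxwell system.*

We take the central idea from [17, 20]. It is to separate a dispersive part, which is controlled independently of $\varepsilon$, from a vortical correction of size $\varepsilon$, whose self-interaction the viscosity can absorb. As in those papers, we also divide frequencies at $\varepsilon|\xi|^2=1$ and use normal forms and negative Sobolev norms.

Three things are different here. First, the generalized vorticity satisfies

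$$\partial_tY=\operatorname{curl}(u\times Y)+\varepsilon\operatorname{curl}(\rho^{-1}\mathcal Lu),\tag{1.5}$$

so electromagnetic waves force $Y$ already at the linear level. Second, the diffusion of $Y$ is of fourth order at low frequencies. Third, resonances prevent the removal of the quadratic wave interactions by a normal form.

We split the solution as follows. Let $K=(1+\operatorname{curl}\operatorname{curl})^{-1}$, and set

$$\zeta=KE,\qquad w=K(u+\operatorname{curl}B),\qquad v=K\operatorname{curl}Y.\tag{1.6}$$

Then

$$U=W+(0,v,0,-KY),\qquad W:=(-\operatorname{div}\zeta,\;w,\;K^{-1}\zeta,\;\operatorname{curl}w).\tag{1.7}$$

The pair $(\zeta,w)$ solves a Klein–Gordon system, and we call $W$ the dispersive part.

In each quadratic term we estimate one factor by local energy decay and the other in a weighted $L^\infty$ norm. For wave equations, this is the method of Keel, Smith and Sogge [14] and Metcalfe and Sogge [16], and it loses a logarithm. For Klein–Gordon equations, the spherically averaged Strichartz estimates of [7, 8, 9] gain a power of $|x|$, which removes the loss. No analysis of resonances is then needed. Rotation fields were used for multispeed systems, in a different way, by Deng [2].

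This method bounds $\|\nabla u\|_{L^\infty}$ only in $L^2_t$, so Gronwall's inequality does not control (1.5). We use instead that $w$ equals $\partial_t\zeta$ up to a quadratic term. This gives a normal form in the sense of Shatah [18], which at high frequencies we implement as a modified energy, in the spirit of [10].

To state the results precisely, let $\Omega_1,\Omega_2,\Omega_3$ be the Lie derivatives along the rotation fields $e_j\times x$. Define

$$\mathcal Z_j=\{\partial^\alpha\Omega^a:\ |a|\le4,\ |\alpha|+|a|\le j\},\qquad \|f\|_{\mathcal H^j}^2=\sum_{Z\in\mathcal Z_j}\|Zf\|_{L^2}^2.$$

**Theorem 1.2.** *Let $N\ge24$, $M=[N/2]+4$ and $\vartheta>0$. There are constants $\bar\delta,C>0$, independent of $\varepsilon\in(0,1]$, with the following property. Let $\delta_0\le\bar\delta$, and let $U_0$ satisfy (1.4) and*

$$\|U_0\|_{\mathcal H^N}+\sum_{|a|\le4}\|\Omega^aU_0\|_{\dot H^{-\vartheta}}\le\delta_0,\tag{1.8}$$

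$$\|Y_0\|_{\mathcal H^{N-3}}+\sum_{|a|\le4}\|\Omega^aY_0\|_{\dot H^{-3/2}}\le\delta_0\varepsilon.\tag{1.9}$$

*Then (1.1)–(1.4) has a unique solution $U\in C([0,\infty);\mathcal H^N)$, and*

$$\|U\|_{L^\infty_t\mathcal H^N}+\varepsilon^{1/2}\|\nabla u\|_{L^2_t\mathcal H^N}+\|U\|_{L^2_tW^{M-2,\infty}}+\varepsilon^{-1}\|Y\|_{L^\infty_t\mathcal H^{N-3}}\le C\delta_0.$$

*Moreover, $\|U(t)\|_{W^{M-2,\infty}}\to0$ as $t\to\infty$.*

**Remark 1.3.** The hypotheses hold for every $\varepsilon$ if $U_0$ is a small Schwartz function satisfying (1.4) and $B_0=\operatorname{curl}u_0$. If $\vartheta<1/2$, then $E_0$ may have a Coulomb tail $x/|x|^3$, so neutrality is not required. By (1.5), the viscosity creates a generalized vorticity of order $\varepsilon$ even when $Y_0=0$.

The second result concerns the inviscid limit.

**Theorem 1.4.** *Let $U_0^\varepsilon$, $0<\varepsilon\le1$, satisfy the hypotheses of Theorem 1.2, with $\bar\delta$ small enough, and let $U^\varepsilon$ be the solutions. Suppose that $U_0^\varepsilon\to\widetilde U_0$ in $\mathcal H^{N-2}$ as $\varepsilon\to0$. Then the Euler–Maxwell system has a unique solution $\widetilde U\in L^\infty(0,\infty;\mathcal H^N)$ with data $\widetilde U_0$. It satisfies $\widetilde B=\operatorname{curl}\widetilde u$ and scatters in $\mathcal H^{N-1}$. For every $2<p\le\infty$,*

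$$\lim_{\varepsilon\to0}\Big(\sup_{t\ge0}\|U^\varepsilon(t)-\widetilde U(t)\|_{W^{M-2,p}}+\|U^\varepsilon-\widetilde U\|_{L^2(0,\infty;W^{M-2,\infty})}\Big)=0.$$

**Remark 1.5.** Taking $U_0^\varepsilon=\widetilde U_0$ gives global existence and scattering for the Euler–Maxwell system under (1.8) and $Y_0=0$. This includes non-neutral and weakly decaying data, which [12] does not cover. On the other hand, [12] needs no angular derivatives and gives a pointwise decay rate. We do not obtain a rate in Theorem 1.4.

Section 2 treats the dispersive part and the energy estimate. Section 3 treats the correction. Section 4 proves local energy decay at the top order and completes the proof of Theorem 1.2. Theorem 1.4 is proved in Section 5. Appendix A contains the product and embedding inequalities.

*Notations.* Implicit constants do not depend on $\varepsilon$ or on the time interval. By interpolation we may assume $\vartheta\le1/10$, and we put $\sigma=\vartheta/2$. We denote by $\mathcal P$ the Leray projector, and $\mathcal P^\perp=1-\mathcal P$. The Littlewood–Paley pieces of $f$ are $f_k=\Delta_kf$, and $k_+=\max(k,0)$, $k_-=\min(k,0)$. The symbol $\|\cdot\|$ without a subscript is the $L^2(\mathbb R^3)$ norm.

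The $\Omega_j$ obey Leibniz' rule. They commute with $\nabla$, $\operatorname{div}$, $\operatorname{curl}$ and all rotation-equivariant multipliers. On vectors and tensors they differ from componentwise derivatives by constant matrices, which does not affect the norms below.

For $r>0$, let

$$|f|_j(r)=\sum_{Z\in\mathcal Z_j}\|Zf(r\,\cdot)\|_{L^2_\omega},\qquad L^2_\omega=L^2(\mathbb S^2).$$

The spaces $L^p_r$ carry the measure $r^2dr$. The radius $R$ runs over $\{1,2,4,\dots\}$, with $I_1=(0,1]$ and $I_R=(R/2,R]$ for $R\geq 2$. For a function $\mathfrak f(t,r)$, define

$$\|\mathfrak f\|_S=\sum_RR^{\frac12+\sigma}\|\mathfrak f\|_{L^2_tL^\infty_r(I_R)},\qquad \|\mathfrak f\|_{LE}=\sup_RR^{-\frac12}\|\mathfrak f\|_{L^2_tL^2_r(I_R)},$$

$$\|\mathfrak f\|_{\mathcal F}=\sum_RR^\sigma\|\mathfrak f\|_{L^1_tL^2_r(I_R)}.$$

Hölder's inequality gives

$$\|\mathfrak f\mathfrak g\|_{L^1_tL^2_r}\le\|\mathfrak f\mathfrak g\|_{\mathcal F}\le\|\mathfrak f\|_S\|\mathfrak g\|_{LE}.\tag{1.10}$$

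We write $\|f\|_{S^j}=\||f|_j\|_S$, and similarly for $LE^j$ and $\mathcal F^j$. Finally,

$$\|f\|_{\mathcal B}=\sum_{|a|\le4}\sum_{k\le0}2^{-\sigma k}\|\Omega^af_k\|.$$

Condition (1.8) implies $\|U_0\|_{\mathcal B}\lesssim\delta_0$. We will use that $M+8\le N\le2M-7$.

## 2. The Dispersive Part of the Solution

Let $h=P'(\rho)/\rho$ and $g=\rho^{-1}-1$. The system reads

$$\begin{cases}\partial_tn+\operatorname{div}u=-\operatorname{div}F_E,\\ \partial_tu+c^2\nabla n+E-\varepsilon\mathcal Lu=F_u,\\ \partial_tE-\operatorname{curl}B-u=F_E,\qquad \partial_tB+\operatorname{curl}E=0,\end{cases}\tag{2.1}$$

together with (1.4), where $F=(F_u,F_E)$ is given by

$$F_u=-u\cdot\nabla u-(h-c^2)\nabla n-u\times B+\varepsilon g\mathcal Lu,\qquad F_E=nu.\tag{2.2}$$

We have $K=\mathcal P^\perp+(1-\Delta)^{-1}\mathcal P$. Put $\Lambda=\langle cD\rangle\mathcal P^\perp+\langle D\rangle\mathcal P$. Then $c^2\nabla n+E=\Lambda^2\zeta$, and (2.1) gives

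$$\partial_t\zeta=w+KF_E,\qquad \partial_tw+\Lambda^2\zeta=K(\varepsilon\mathcal Lu+F_u).\tag{2.3}$$

Hence $z:=w+i\Lambda\zeta$ solves

$$(\partial_t-i\Lambda)z=K(F_u+i\Lambda F_E)+\varepsilon K\mathcal Lu.\tag{2.4}$$

### 2.1. Linear Decay

In this subsection $F$ is an arbitrary source on a time interval $[T_0,T]$, and $\Lambda_*$ denotes $\langle D\rangle$ or $\langle cD\rangle$.

We use the following case of the spherically averaged Strichartz estimates of Guo, Hani and Nakanishi [8, Theorem 3.3]. In $\mathbb R^3$, for $10/3<p<4$,

$$\|e^{it\langle D\rangle}f_k\|_{L^2_tL^p_rL^2_\omega}\lesssim\begin{cases}2^{(\frac12-\frac3p)k}\|f_k\|,&k\le0,\\ 2^k\|f_k\|,&k>0.\end{cases}\tag{2.5}$$

The exponent for $k>0$ is weaker than the one in [8]. By scaling, (2.5) also holds for $\langle cD\rangle$.

**Lemma 2.1.** *We have*

$$\|e^{it\Lambda_*}f_k\|_{S^0}\lesssim2^{-\sigma k_-+2k_+}\|f_k\|,\qquad \|e^{it\Lambda_*}f_k\|_{LE^0}\lesssim2^{-k_-/2}\|f_k\|.$$

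*Proof.* Combine (2.5) and (A.5) with $p=7/2$. The $L^2_tL^\infty_r(I_R)L^2_\omega$ norm is then bounded by $2^{k/2}\langle2^kR\rangle^{-4/7}\|f_k\|$ if $k\le0$, and by $2^{2k}R^{-4/7}\|f_k\|$ if $k>0$. Since $\frac12+\sigma<\frac47$, summation in $R$ proves the first estimate.

For the second, divide the frequency annulus into finitely many sectors, on each of which $|\partial_{\xi_j}\Lambda_*|\gtrsim2^{k_-}$ for some $j$. For fixed $x_j$, Plancherel's theorem in $t$ and the other two space variables bounds the squared $L^2$ norm by $C2^{-k_-}\|f_k\|^2$. Integrate over $|x_j|\le R$. □

The next lemma allows us to treat the viscous term as a source.

**Lemma 2.2.** *Let $\|\cdot\|_\star$ be either norm in Lemma 2.1, and let $A_k$ be the corresponding constant. If $(\partial_t-i\Lambda_*)f_k=G_1+G_2$, with all terms localized at frequency $2^k$, then for every $\lambda>0$,*

$$\|f_k\|_\star\lesssim A_k\Big(\|f_k(T_0)\|+\|G_1\|_{L^1L^2}+\lambda^{-1/2}\|G_2\|_{L^2L^2}+\lambda^{1/2}\|f_k\|_{L^2L^2}\Big).$$

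*Proof.* Add $\lambda f_k$ to both sides and use Duhamel's formula for $e^{t(i\Lambda_*-\lambda)}$. Minkowski's inequality handles the data and $G_1$. Let $G=G_2+\lambda f_k$, and let $X$ be the spatial norm on a shell $I_R$. By the Cauchy–Schwarz inequality,

$$\Big\|\int_{T_0}^te^{(t-s)(i\Lambda_*-\lambda)}G(s)\,ds\Big\|_X^2\le\frac1{2\lambda}\int_{T_0}^t\|e^{i(t-s)\Lambda_*}G(s)\|_X^2\,ds.$$

Integrate in $t$, apply the estimate on the shell $I_R$ from the proof of Lemma 2.1, and take the sum or the supremum in $R$. □

For a solution of (2.1) and (1.4), set

$$\mathcal N_k=2^{-k_+}\big(\|U_k\|_{L^\infty L^2}+\|F_k\|_{L^1L^2}\big)+\varepsilon^{1/2}2^k\|u_k\|_{L^2L^2}.$$

**Lemma 2.3.** *We have*

$$\mathcal N_k\lesssim\|U_k(T_0)\|+2^{k_+}\|F_k\|_{L^1L^2},\tag{2.6}$$

$$2^{\sigma k_--2k_+}\|\mathcal Pz_k\|_{S^0}+2^{k_-/2}\|\mathcal Pz_k\|_{LE^0}+\varepsilon^{1/2}2^{k_-}\|\mathcal Pz_k\|_{L^2L^2}\lesssim\mathcal N_k.\tag{2.7}$$

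*Estimate (2.7) holds for $\mathcal P^\perp z_k$ with $2^{2k_+}\mathcal N_k$ on the right. If a Fourier multiplier is applied to $z_k$, the right side is multiplied by the supremum of its symbol on the annulus.*

*Proof.* The energy identity for $c^2\|n_k\|^2+\|(u_k,E_k,B_k)\|^2$ gives (2.6).

To recover the dissipation of $z$, we use a compensating functional, as in [13]. From (2.1) and (2.3),

$$\frac d{dt}\langle2u-w,\zeta\rangle+\|z\|^2=2\langle u,w\rangle+\langle(2-K)(\varepsilon\mathcal Lu+F_u),\zeta\rangle+\langle2u-w,KF_E\rangle.$$

This identity remains true after applying $\mathcal P\Delta_k$ or $\mathcal P^\perp\Delta_k$ to all functions. On the range of $\mathcal P\Delta_k$ we have $K\simeq2^{-2k_+}$, and so $\|\mathcal Pz_k\|\lesssim2^{-k_+}\|U_k\|$. Therefore

$$\|\mathcal Pz_k\|_{L^2L^2}^2\lesssim(1+\varepsilon^22^{4k-2k_+})\|u_k\|_{L^2L^2}^2+2^{-2k_+}\big(\|U_k\|_{L^\infty L^2}+\|F_k\|_{L^1L^2}\big)^2.$$

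Multiplying by $\lambda=\varepsilon2^{2k_-}\le1$, we obtain $\lambda^{1/2}\|\mathcal Pz_k\|_{L^2L^2}\lesssim\mathcal N_k$.

Now apply Lemma 2.2 to (2.4), with this $\lambda$ and $G_2=\varepsilon K\mathcal L\mathcal Pu_k$. We have

$$\|G_1\|_{L^1L^2}\lesssim2^{-k_+}\|F_k\|_{L^1L^2},\qquad \lambda^{-1/2}\|G_2\|_{L^2L^2}\lesssim\varepsilon^{1/2}2^{k_-}\|u_k\|_{L^2L^2}.$$

This proves (2.7). On the range of $\mathcal P^\perp$ we have $K=1$, and each of the preceding bounds is worse by at most $2^{2k_+}$. Multipliers commute with the scalar equations for $\mathcal Pz_k$ and $\mathcal P^\perp z_k$, which gives the last assertion. □

**Proposition 2.4.** *Solutions of (2.1) and (1.4) satisfy*

$$\|w\|_{S^{M+1}}+\|\zeta\|_{S^{M+2}}+\|n\|_{LE^4}\lesssim\|U(T_0)\|_{\mathcal H^{N-2}}+\|U(T_0)\|_{\mathcal B}+\|F\|_{\mathcal F^{N-1}},\tag{2.8}$$

$$\|\nabla\mathcal Pz\|_{LE^{N-1}}+\varepsilon^{1/2}\|\nabla\mathcal Pz\|_{L^2\mathcal H^{N-1}}\lesssim\|U\|_{L^\infty\mathcal H^N}+\varepsilon^{1/2}\|\nabla u\|_{L^2\mathcal H^N}+\|F\|_{L^1\mathcal H^{N-1}}.\tag{2.9}$$

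*In particular, the right side of (2.8) bounds $\|W\|_{S^M}$.*

*Proof.* Apply Lemma 2.3 to $\Omega^aU$, $|a|\le4$. Recall that $w=\operatorname{Re}z$, $\zeta=\Lambda^{-1}\operatorname{Im}z$ and $n=-\operatorname{div}\zeta$. The part of the left side of (2.8) containing $\Omega^a$ is bounded by

$$\sum_{k\le0}2^{-\sigma k}\mathcal N_k+\sum_{k>0}2^{(M+5-|a|)k}\mathcal N_k.$$

Now use (2.6), (A.9) and $M+8\le N$.

For (2.9), frequencies $k\le0$ are summed with (2.6), using the factor $2^k$ supplied by the gradient. For $k>0$, the definition of $\mathcal N_k$ and Minkowski's inequality show that the $\ell^2$ norm of $2^{(N-|a|)k}\mathcal N_k$ is bounded by the right side of (2.9).

It remains to justify square summation in $LE$. Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on the unit ball and with $\widehat\chi$ supported near the origin. For any $f$, the functions $\chi(x/R)f_k$, $k>0$, have boundedly overlapping Fourier supports. Also $\|\chi(x/R)f_k\|_{L^2L^2}\lesssim R^{1/2}\|f_k\|_{LE^0}$. Thus $\|\sum_{k>0}f_k\|_{LE^0}^2\lesssim\sum_{k>0}\|f_k\|_{LE^0}^2$. □

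### 2.2. $\mathcal H^N$ Estimates

We return to the nonlinear system, on $[0,T]$. Define

$$m=N-3,\qquad \pi=\mu\Delta\operatorname{curl}\zeta,\qquad y=Y-\varepsilon\pi,$$

$$\mathcal Y=\varepsilon^{-1}\|y\|_{L^\infty\mathcal H^m}+\varepsilon^{-1/2}\|\nabla y\|_{L^2\mathcal H^m}+\sum_{|a|\le4}\|\Omega^ay\|_{L^2\dot H^{1/2}},$$

$$\mathcal X=\|U\|_{L^\infty\mathcal H^N}+\varepsilon^{1/2}\|\nabla u\|_{L^2\mathcal H^N}+\|U\|_{S^M}+\|n\|_{LE^N}+\|(\nabla u,B)\|_{LE^{N-1}}+\mathcal Y.$$

Until the end of Section 4, we assume (1.8), (1.9) and the a priori bound $\mathcal X\le\delta_1$, where $\delta_1$ is small. We put

$$\delta=\delta_0+\mathcal X,\qquad \mathcal R=\delta_0+\delta^{3/2}.$$

Then $\delta^3\le\mathcal R^2$ and $\mathcal R\lesssim\delta$. The goal is to show that $\mathcal X\lesssim\mathcal R$. Identities at the top order are justified by mollification.

Introduce the majorants

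$$\mathfrak a=|U|_M,\qquad \mathfrak b=|n|_N+|(\nabla u,B)|_{N-1}+\varepsilon|\nabla u|_N.$$

They satisfy $\|\mathfrak a\|_S+\|\mathfrak b\|_{LE}\lesssim\delta$. Lemma A.1 gives $|F|_{N-1}+|nu|_N\lesssim\mathfrak a\mathfrak b$. Hence, by (1.10),

$$\|F\|_{\mathcal F^{N-1}}+\|nu\|_{\mathcal F^N}\lesssim\|U\|_{S^M}\,\delta\lesssim\delta^2.\tag{2.10}$$

**Proposition 2.5.** *We have $\|U\|_{L^\infty\mathcal H^N}+\varepsilon^{1/2}\|\nabla u\|_{L^2\mathcal H^N}\lesssim\mathcal R$.*

*Proof.* For $Z\in\mathcal Z_N$,

$$\begin{aligned}&(\partial_t+u\cdot\nabla)Zn+\rho\operatorname{div}Zu=f_1,\\ &(\partial_t+u\cdot\nabla)Zu+h\nabla Zn+ZE-\varepsilon\rho^{-1}\mathcal LZu=f_2-u\times ZB,\\ &\partial_tZE-\operatorname{curl}ZB-\rho Zu=f_3,\qquad \partial_tZB+\operatorname{curl}ZE=0,\end{aligned}$$

where

$$\begin{aligned}f_1&=-[Z,u\cdot\nabla]n-[Z,n]\operatorname{div}u,\qquad f_3=Z(nu)-nZu,\\ f_2&=-[Z,u\cdot\nabla]u-[Z,h]\nabla n-[Z,u\times]B+\varepsilon[Z,g]\mathcal Lu.\end{aligned}$$

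By (A.3) and (A.4), $\|f_1\|_{L^2_\omega}+\|f_2\|_{L^2_\omega}\lesssim\mathfrak a\mathfrak b$. The same bound holds for $f_3$, because

$$\|nZu\|_{L^2_\omega}\lesssim|n|_2\big(|u|_4+|\nabla u|_{N-1}\big).$$

Differentiate $\frac12\int\big(h|Zn|^2+\rho|Zu|^2+|ZE|^2+|ZB|^2\big)$ in time. The terms $\rho Zu\cdot ZE$ cancel, and the viscous term controls $\varepsilon\|\nabla Zu\|^2$. Apart from the contributions of the $f_j$, the remaining terms are bounded by

$$\int|\nabla(n,u)|\,|Zn|\,(|Zn|+|Zu|)+\int|u|\,|ZB|\,|Zu|.$$

The product $|\nabla(n,u)||Zn|$ is $\mathcal O(\mathfrak a\mathfrak b)$ in $L^2_\omega$. So is $|u||ZB|$ if $Z\in\mathcal Z_{N-1}$. If $Z$ has order $N$, it contains a spatial derivative, and then $|u||Zu|$ has this bound. In each case we put the remaining factor in $L^\infty L^2$. By (1.10), all these terms have time integral $\mathcal O(\delta^3)$. □

**Corollary 2.6.** *We have*

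$$\|W\|_{S^M}+\|\zeta\|_{S^{M+2}}+\|n\|_{LE^4}+\|\nabla\mathcal Pw\|_{LE^{N-1}}\lesssim\mathcal R,\tag{2.11}$$

$$\|\pi\|_{S^{M-2}}+\|\pi\|_{L^\infty\mathcal H^{m+1}}+\|\pi\|_{LE^{m+1}}+\varepsilon^{1/2}\|\pi\|_{L^2\mathcal H^{m+1}}\lesssim\mathcal R,\tag{2.12}$$

*and $\|\nabla\zeta\|_{LE^{m+1}}\lesssim\delta$.*

*Proof.* Combine Propositions 2.4 and 2.5 with (2.10). For $\pi$ and $\nabla\zeta$, use the multiplier bound in Lemma A.2 and the identities

$$\pi=\mu\Delta\operatorname{curl}\Lambda^{-1}\operatorname{Im}\mathcal Pz,\qquad \zeta=\Lambda^{-1}\operatorname{Im}\mathcal Pz-\nabla\Delta^{-1}n.\qquad\square$$

## 3. Correction System

Let $\mathcal A=\Delta^2(1-\Delta)^{-1}$. By (1.6) and (2.3),

$$u=\partial_t\zeta+v-K(nu),\qquad \Delta\operatorname{curl}v=-\mathcal AY.\tag{3.1}$$

Insert these identities into the linear viscous term of (1.5). The contribution of $\partial_t\zeta$ is $\varepsilon\partial_t\pi$. We obtain

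$$\partial_ty+\varepsilon\mu\mathcal A(y+\varepsilon\pi)=\operatorname{curl}(u\times y)+\varepsilon\operatorname{curl}G,\tag{3.2}$$

where

$$G=u\times\pi+g\mathcal Lu-\mu\Delta(1-\Delta)^{-1}(nu).$$

By (A.2), each of the three products in $G$ is bounded in $|\cdot|_{m+1}$ by

$$\big(|(n,u)|_M+|\pi|_{M-2}\big)\big(|n|_N+|\nabla u|_{N-1}+|\pi|_{m+1}\big).$$

The first factor is $\mathcal O(\delta)$ in $S$. The second is $\mathcal O(\delta)$ both in $LE$ and in $L^\infty_tL^2_r$. Thus

$$\|G\|_{L^1\mathcal H^{m+1}}+\|G\|_{L^2\mathcal H^{m+1}}\lesssim\delta^2.\tag{3.3}$$

Next, recall that $Y=y+\varepsilon\pi$ and $v=(1-\Delta)^{-1}\operatorname{curl}Y$. From (2.12), (A.7), (A.8) and interpolation between $\dot H^{1/2}$ and $\dot H^1$,

$$\varepsilon^{-\frac12}\big(\|\nabla Y\|_{L^2\mathcal H^m}+\|v\|_{L^2\mathcal H^{N-1}}\big)+\varepsilon^{-\frac14}\|(y,v,KY)\|_{S^M}+\|KY\|_{LE^{N-1}}\lesssim\mathcal Y+\mathcal R.\tag{3.4}$$

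The right side is $\mathcal O(\delta)$.

**Proposition 3.1.** *We have*

$$\|y\|_{L^\infty\mathcal H^m}+\varepsilon^{1/2}\|\mathcal A^{1/2}y\|_{L^2\mathcal H^m}\lesssim\varepsilon\mathcal R,\qquad \|\partial_ty\|_{L^2\mathcal H^{m-1}}\lesssim\varepsilon\delta.$$

*Proof.* **Step 1. The energy inequality.** Put $\mathcal Q(f)=\langle\operatorname{curl}(f\times y),y\rangle_{\mathcal H^m}$. Pair (3.2) with $y$ in $\mathcal H^m$. We have $\|y(0)\|_{\mathcal H^m}\lesssim\varepsilon\delta_0$. By (2.12), $\varepsilon^3\|\mathcal A^{1/2}\pi\|^2_{L^2\mathcal H^m}\lesssim\varepsilon^2\mathcal R^2$. Together with (3.3), this gives

$$\|y(t)\|_{\mathcal H^m}^2+\varepsilon\int_0^t\|\mathcal A^{1/2}y\|_{\mathcal H^m}^2\lesssim\varepsilon^2\mathcal R^2+\Big|\int_0^t\mathcal Q(u)\Big|.\tag{3.5}$$

Since $y$ is divergence free, $\operatorname{curl}(f\times y)=y\cdot\nabla f-f\cdot\nabla y-y\operatorname{div}f$. Expand by Leibniz' rule, and integrate by parts in the terms $(f\cdot\nabla Zy)\cdot Zy$. Then $\mathcal Q(f)$ is a finite linear combination of integrals of components

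$$\int Z_1f\;Z_2y\;Z_3y.\tag{3.6}$$

Here $Z_2,Z_3\in\mathcal Z_m$. The orders $m_1,m_2$ of $Z_1,Z_2$ satisfy $m_1\ge1$ and $m_1+m_2\le m+1$, and $Z_1,Z_2$ together contain at most four rotations.

If $m_2\le M-2$, then (A.1) bounds $\|Z_1f\,Z_2y\|_{L^2_\omega}$ by $|y|_M|f|_{m+1}$. Otherwise $Z_2$ contains a spatial derivative, and the bound is $|f|_M|\nabla y|_{m-1}$. By (A.6),

$$|\mathcal Q(f)|\lesssim\|f\|_{\mathcal H^{m+1}}\|\nabla y\|_{\mathcal H^{m-1}}\|y\|_{\mathcal H^m}.$$

Using (2.10) and (3.4), we conclude that

$$\int_0^T\big(|\mathcal Q(v)|+|\mathcal Q(K(nu))|\big)\,dt+\sup_t|\mathcal Q(\zeta)|\lesssim\varepsilon^2\delta^3.\tag{3.7}$$

The bound for $\mathcal Q(v)$ is where the size $\varepsilon$ of the correction is needed. By (3.1), only $\mathcal Q(\partial_t\zeta)$ remains.

**Step 2. The time derivative of $y$.** Let

$$\beta_f(t)=\sup_r|f|_M+\big\|\langle r\rangle^{-1}|\nabla f|_m\big\|_{L^2_r}.$$

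By Corollary 2.6 and the definition of $\mathcal X$, we have $\|\beta_f\|_{L^2_t}\lesssim\delta$ for $f=u,\zeta,\nabla\zeta$. For $Z_1,Z_2$ as in (3.6) and any $\phi$,

$$\|Z_1f\,Z_2\phi\|\lesssim\beta_f\,\|\phi\|_{\mathcal H^{\max(m_2,m-1)}}.\tag{3.8}$$

If $m_1\le M-2$, this follows directly from (A.1). Otherwise, exchange the factors in (A.1) and use $|\phi|_{m_2+2}\lesssim\langle r\rangle^{-1}\|\phi\|_{\mathcal H^{m-1}}$, which follows from (A.6).

For $Z\in\mathcal Z_m$, equation (3.2) therefore takes the form

$$\partial_tZy=-u\cdot\nabla Zy+r_Z+r_Z',\qquad r_Z'=-\varepsilon\mu\mathcal AZY.\tag{3.9}$$

By (3.3), (3.4) and (3.8),

$$\|r_Z\|_{L^2L^2}\lesssim\varepsilon\delta^2,\qquad \|r_Z'\|_{L^2H^{-1}}\lesssim\varepsilon^{3/2}\delta.$$

If $Z\in\mathcal Z_{m-1}$, the bound on $r_Z'$ holds in $L^2L^2$. Since $\|u\|_{L^2W^{1,\infty}}\lesssim\delta$, we obtain

$$\sum_{Z\in\mathcal Z_m}\|\partial_tZy\|_{L^2H^{-1}}+\|\partial_ty\|_{L^2\mathcal H^{m-1}}\lesssim\varepsilon\delta.\tag{3.10}$$

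**Step 3. Integration by parts in time.** In $\int_0^t\mathcal Q(\partial_t\zeta)$, move the time derivative off $\zeta$. The boundary terms are bounded by (3.7). We must estimate

$$\int_0^t\!\!\int Z_1\zeta\;\partial_t(Z_2y\,Z_3y).\tag{3.11}$$

*Case 1: $m_2\le m-1$.* By (3.8) and (3.10),

$$\|Z_1\zeta\,Z_2\partial_ty\|_{L^1L^2}\lesssim\varepsilon\delta^2,\qquad \|Z_1\zeta\,Z_2y\|_{L^2H^1}\lesssim\varepsilon\delta^2.$$

Pair the first expression with $Z_3y\in L^\infty L^2$, and the second with $\partial_tZ_3y\in L^2H^{-1}$. Both pairings are $\mathcal O(\varepsilon^2\delta^3)$.

*Case 2: $m_2=m$.* Now $m_1=1$, so $b=Z_1\zeta$ satisfies $\|b\|_{L^2W^{1,\infty}}+\|b\|_{L^\infty L^\infty}\lesssim\delta$. Insert (3.9) for both factors. The two transport terms combine into

$$\int_0^t\!\!\int\operatorname{div}(bu)\,Z_2y\,Z_3y=\mathcal O(\varepsilon^2\delta^4).$$

The terms containing $r_Z$ are also $\mathcal O(\varepsilon^2\delta^4)$. Finally, for $j=2,3$,

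$$\|bZ_jy\|_{L^2H^1}\lesssim\|b\|_{L^2W^{1,\infty}}\|y\|_{L^\infty\mathcal H^m}+\|b\|_{L^\infty L^\infty}\|\nabla y\|_{L^2\mathcal H^m}\lesssim\varepsilon^{1/2}\delta^2.$$

So the terms containing $r_Z'$ are $\mathcal O(\varepsilon^2\delta^3)$.

Thus (3.11) is $\mathcal O(\varepsilon^2\delta^3)$, and the proposition follows from (3.5) and (3.10). □

The operator $\mathcal A$ degenerates at low frequencies. We compensate for this with negative Sobolev norms.

**Proposition 3.2.** *We have $\mathcal Y\lesssim\mathcal R$.*

*Proof.* By Proposition 3.1, it is enough to show that, for $s\in\{0,\frac12\}$ and $|a|\le4$,

$$\|\Delta_{\le0}\Omega^ay\|_{L^2\dot H^{1-s}}\lesssim\varepsilon^{\frac12-s}\mathcal R.\tag{3.12}$$

Make the normal form transformation $y'=y-\Xi$, where $\Xi=\operatorname{curl}(\zeta\times y)$. By (3.1) and (3.2),

$$\partial_ty'+\varepsilon\mu\mathcal Ay'=-\varepsilon\mu\mathcal A(\Xi+\varepsilon\pi)+\operatorname{curl}H,$$

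$$H=v\times y-K(nu)\times y-\zeta\times\partial_ty+\varepsilon G.$$

On the support of $\Delta_{\le0}$ we have $\mathcal A\simeq|\xi|^4$. The energy estimate in $\dot H^{-1-s}$ gives

$$\begin{aligned}\varepsilon^{1/2}\|\Delta_{\le0}\Omega^ay'\|_{L^2\dot H^{1-s}}\lesssim{}&\|\Delta_{\le0}\Omega^ay'(0)\|_{\dot H^{-1-s}}+\varepsilon^{1/2}\|\Delta_{\le0}\Omega^a(\Xi+\varepsilon\pi)\|_{L^2L^2}\\&+\|\Omega^aH\|_{L^1\dot H^{-s}}.\end{aligned}\tag{3.13}$$

We use Hardy's inequality $\|f\|_{\dot H^{-s}}\lesssim\||x|^sf\|$, together with (A.4) and (A.6). The first term on the right of (3.13) is $\mathcal O(\varepsilon\delta_0)$, by (1.9). Also

$$\|\Delta_{\le0}\Omega^a\Xi\|_{L^2L^2}\lesssim\|\zeta\|_{S^6}\|y\|_{L^\infty\mathcal H^4}\lesssim\varepsilon\delta^2.$$

With (2.12), this shows that the second term is $\mathcal O(\varepsilon\mathcal R)$.

For the third term, observe that

$$\|\Omega^a(f\phi)\|_{L^1\dot H^{-s}}\lesssim\|f\|_{S^6}\|\phi\|_{L^2\mathcal H^4}.\tag{3.14}$$

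We treat the four parts of $H$ in turn.

- For $v\times y$ and $s=0$, the bound is $\|\sup_r|y|_6\|_{L^2_t}\|v\|_{L^2\mathcal H^4}\lesssim\varepsilon\delta^2$. For $s=\frac12$, (3.4) and (3.14) give $\varepsilon^{1/2}\delta^2$.
- For $K(nu)\times y$, the bound is $\|nu\|_{L^1\mathcal H^4}\sup_{t,r}\langle r\rangle|y|_6\lesssim\varepsilon\delta^3$.
- For $\zeta\times\partial_ty$, (3.10) and (3.14) give $\varepsilon\delta^2$.
- For $\varepsilon G$ and $s=0$, (3.3) gives $\varepsilon\delta^2$. For $s=\frac12$, apply (3.14) to $u\times\pi$ and $g\mathcal Lu$, using $\|(\pi,\mathcal Lu)\|_{L^2\mathcal H^4}\lesssim\varepsilon^{-1/2}\delta$. In the last term of $G$, the operator $\Delta(1-\Delta)^{-1}$ maps $L^2$ to $\dot H^{-1/2}$. The total is $\mathcal O(\varepsilon^{1/2}\delta^2)$.

So the right side of (3.13) is $\mathcal O(\varepsilon^{1-s}\mathcal R)$. Adding back $\Xi$ proves (3.12). □

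## 4. Local Energy Decay and Global Existence

It remains to bound the acoustic variables in $LE$ at the top order. Duhamel's formula would lose a derivative here, so we use a Morawetz multiplier.

**Proposition 4.1.** *We have $\|n\|_{LE^N}+\|\operatorname{div}u\|_{LE^{N-1}}\lesssim\mathcal R$.*

*Proof.* Fix $Z\in\mathcal Z_{N-1}$, and let $\eta=Zn$ and $\theta=\operatorname{div}Zu$. Since $\operatorname{div}E=-n$,

$$\begin{cases}(\partial_t+u\cdot\nabla)\eta+\rho\theta=q_1,\\ (\partial_t+u\cdot\nabla)\theta+h\Delta\eta-\eta=q_2+\varepsilon\operatorname{div}\Gamma,\end{cases}\qquad \Gamma=Z(\rho^{-1}\mathcal Lu).\tag{4.1}$$

Lemma A.1 and Proposition 2.5 give $\varepsilon^{1/2}\|\Gamma\|_{L^2L^2}\lesssim\mathcal R$.

The functions $q_1$, $\nabla q_1$ and $q_2$ consist of commutators of order at most $N$ of the kind estimated in Proposition 2.5, of products bounded by $\mathfrak a\mathfrak b$, and of one further term in $q_2$. That term is $\mathcal O(|u||\nabla ZB|)$, and we put $\nabla ZB$ in $L^\infty L^2$. Hence

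$$\|q_1\|_{L^1H^1}\lesssim\delta^2,\qquad \int_0^T|\langle q_2,\phi\rangle|\,dt\lesssim\delta^2\big(\|\phi\|_{L^\infty L^2}+\|\phi\|_{LE^0}\big).\tag{4.2}$$

Below, $b$ stands for $u$, $n$ or $h-c^2$. By (1.10),

$$\int_0^T\!\!\int(|b|+|\nabla b|)\,|\phi_1|\,|\phi_2|\lesssim\delta\,\|\phi_1\|_{LE^0}\|\phi_2\|_{L^\infty L^2}.\tag{4.3}$$

The functions $\eta,\nabla\eta,\theta$ are $\mathcal O(\delta)$ in both norms on the right. So are their images under

$$J=(1-\varepsilon\Delta)^{-1}\qquad\text{and}\qquad 1-J=:\Theta^2,$$

by Lemma A.2. Note that $\Theta=\varepsilon^{1/2}|D|J^{1/2}$.

**Step 1. The region $\varepsilon|\xi|^2\gtrsim1$.** Proposition 2.5 gives $\|\Theta\theta\|_{L^2L^2}\le\varepsilon^{1/2}\|\nabla\theta\|_{L^2L^2}\lesssim\mathcal R$. By (4.1),

$$\frac d{dt}\langle\theta,\Theta^2\eta\rangle=c^2\|\Theta\nabla\eta\|^2+\|\Theta\eta\|^2-\|\Theta\theta\|^2-\varepsilon\langle\Gamma,\Theta^2\nabla\eta\rangle+\mathcal E,$$

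$$\mathcal E=\langle q_2-u\cdot\nabla\theta-(h-c^2)\Delta\eta,\Theta^2\eta\rangle+\langle\Theta^2\theta,q_1-u\cdot\nabla\eta-n\theta\rangle.$$

Integrate by parts once in the terms containing $\nabla\theta$ and $\Delta\eta$. Then (4.2) and (4.3) give $\int_0^T|\mathcal E|\lesssim\delta^3$. The viscous term is handled by Young's inequality. Therefore

$$\|\Theta\theta\|_{L^2L^2}+\|\Theta\eta\|_{L^2H^1}\lesssim\mathcal R.\tag{4.4}$$

**Step 2. The localized system.** We have $[J,b]=\varepsilon J(2\nabla b\cdot\nabla+\Delta b)J$. Consequently,

$$\|[J,b]\phi\|_{H^1}+\|[J,b]\nabla\phi\|\lesssim\varepsilon\|b\|_{W^{3,\infty}}\|J\phi\|_{H^2}.$$

For $\phi=\theta$ and $\phi=\nabla\eta$, (4.4) and Proposition 2.5 give $\varepsilon\|J\phi\|_{L^2H^2}\lesssim\mathcal R$. Also $\|b\|_{L^2W^{3,\infty}}\lesssim\delta$.

It follows that $\tilde\eta=J\eta$ and $\tilde\theta=J\theta$ solve (4.1) with $J\Gamma$ in place of $\Gamma$, and with new sources that still satisfy (4.2). Moreover, (4.4) implies

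$$\varepsilon^{1/2}\|\nabla\tilde\eta\|_{L^2H^1}\lesssim\mathcal R.\tag{4.5}$$

**Step 3. The Morawetz estimate.** Let $\varphi=(R^2+|x|^2)^{1/2}$ and $\mathcal T=\nabla\varphi\cdot\nabla+\frac12\Delta\varphi$. The operator $\mathcal T$ is skew-adjoint. Its coefficients and their derivatives are bounded uniformly in $R\ge1$. Since $\langle\tilde\eta,\mathcal T\tilde\eta\rangle=\langle\tilde\theta,\mathcal T\tilde\theta\rangle=0$,

$$\frac d{dt}\langle\tilde\theta,\mathcal T\tilde\eta\rangle=c^2\int\nabla^2\varphi(\nabla\tilde\eta,\nabla\tilde\eta)-\frac{c^2}4\int\Delta^2\varphi\;\tilde\eta^2-\varepsilon\langle J\Gamma,\nabla\mathcal T\tilde\eta\rangle+\mathcal E'.$$

Here $\mathcal E'$ consists of the source terms and of

$$\big\langle\tilde\theta,(\operatorname{div}u)\mathcal T\tilde\eta+[u\cdot\nabla,\mathcal T]\tilde\eta\big\rangle-\tfrac12\big\langle\tilde\theta,(\nabla\varphi\cdot\nabla n)\tilde\theta\big\rangle-\big\langle(h-c^2)\Delta\tilde\eta,\mathcal T\tilde\eta\big\rangle.$$

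In the last term, integrate by parts and use $\nabla\tilde\eta\cdot\nabla\partial_j\tilde\eta=\frac12\partial_j|\nabla\tilde\eta|^2$. All three terms are then bounded by

$$\int(|b|+|\nabla b|)\big(\tilde\theta^2+|\nabla\tilde\eta|^2+\tilde\eta^2\big).$$

So $\int_0^T|\mathcal E'|\lesssim\delta^3$, by (4.2) and (4.3).

Since $|\nabla^3\varphi|\lesssim\langle x\rangle^{-2}$, Hardy's inequality gives $\|\nabla\mathcal T\tilde\eta\|\lesssim\|\nabla\tilde\eta\|_{H^1}$. By (4.5), the viscous term has time integral $\mathcal O(\mathcal R^2)$. The boundary terms are $\mathcal O(\mathcal R^2)$ by Proposition 2.5. Finally,

$$\nabla^2\varphi\ge R^2\varphi^{-3}\,\mathrm{Id},\qquad -\Delta^2\varphi=15R^4\varphi^{-7}>0.$$

Taking the supremum in $R$ gives $\|\nabla\tilde\eta\|_{LE^0}\lesssim\mathcal R$.

By (4.4), the same bound holds for $\nabla\eta=\nabla\tilde\eta+\Theta^2\nabla\eta$. The purely angular derivatives of $n$ are covered by (2.11). Hence $\|n\|_{LE^N}\lesssim\mathcal R$.

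**Step 4. The divergence.** Let $\psi=R^{-1}\chi(x/R)$, where $0\le\chi\in C_c^\infty$ equals $1$ on the unit ball. Then

$$\frac d{dt}\langle\tilde\theta,\psi\tilde\eta\rangle=-\int\psi\tilde\theta^2+\int\psi\tilde\eta^2+c^2\int\nabla\tilde\eta\cdot\nabla(\psi\tilde\eta)-\varepsilon\langle J\Gamma,\nabla(\psi\tilde\eta)\rangle+\mathcal E''.$$

The second and third terms have time integral $\mathcal O(\mathcal R^2)$, by the bound on $\|n\|_{LE^N}$. The viscous term is treated as in Step 3. After one integration by parts, (4.2) and (4.3) give $\int_0^T|\mathcal E''|\lesssim\delta^3$. Thus $\|\tilde\theta\|_{LE^0}\lesssim\mathcal R$, and (4.4) gives the same bound for $\theta$. □

*Proof of Theorem 1.2.* The system is symmetric hyperbolic–parabolic. Lemmas A.1 and A.2 provide the usual product and commutator estimates in $\mathcal H^N$. The standard local theory [13] therefore gives a unique solution in $C([0,T^*);\mathcal H^N)$, with $\nabla u\in L^2_{\rm loc}\mathcal H^N$. It can be continued as long as its $\mathcal H^N$ norm remains small.

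By (A.6), $\mathcal X=\mathcal X(T)$ is finite and continuous for $T<T^*$, and $\mathcal X(0^+)\lesssim\delta_0$. Suppose that $\mathcal X(T)\le\delta_1$.

Propositions 2.5, 3.2 and 4.1 bound the energy terms, $\mathcal Y$ and $\|n\|_{LE^N}$ by $C\mathcal R$. The right side of (3.4) is now $\mathcal O(\mathcal R)$. Hence (1.7) and (2.11) give

$$\|U\|_{S^M}+\|B\|_{LE^{N-1}}\lesssim\mathcal R.$$

For the velocity gradient, write

$$\nabla u=\nabla\nabla\Delta^{-1}\operatorname{div}u+\Theta^2\nabla\mathcal Pu+J\nabla v+J\nabla\mathcal Pw.$$

The first and last terms are $\mathcal O(\mathcal R)$ in $LE^{N-1}$, by Proposition 4.1, (2.11) and Lemma A.2. For the other two,

$$\|\Theta^2\nabla\mathcal Pu\|_{L^2\mathcal H^{N-1}}+\|J\nabla v\|_{L^2\mathcal H^{N-1}}\lesssim\varepsilon^{1/2}\|\nabla u\|_{L^2\mathcal H^N}+\varepsilon^{-1/2}\|v\|_{L^2\mathcal H^{N-1}}\lesssim\mathcal R.$$

We have proved that

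$$\mathcal X\le C\big(\delta_0+(\delta_0+\mathcal X)^{3/2}\big),$$

with $C$ independent of $\varepsilon$ and $T$. If $\bar\delta$ is small, a continuity argument gives $T^*=\infty$ and $\mathcal X(\infty)\lesssim\delta_0$.

The stated bounds follow, because $Y=y+\varepsilon\pi$ and $S^M\subset L^2W^{M-2,\infty}$. By the equations, $U$ is Lipschitz in time with values in $W^{M-2,\infty}$, uniformly in $\varepsilon$. Square integrability in time then implies $\|U(t)\|_{W^{M-2,\infty}}\to0$. □

## 5. Inviscid Limit to the Euler–Maxwell System

*Proof of Theorem 1.4.* **Step 1. Bounded time intervals.** Each $U^\varepsilon$ solves the Euler–Maxwell system up to the error $\varepsilon\rho^{-1}\mathcal Lu$, which is $\mathcal O(\varepsilon)$ in $L^\infty\mathcal H^{N-2}$. The energy estimate for the difference of two solutions of a symmetric hyperbolic system gives

$$\|(U^\varepsilon-U^{\varepsilon'})(t)\|_{\mathcal H^{N-2}}\le Ce^{Ct}\big(\|U_0^\varepsilon-U_0^{\varepsilon'}\|_{\mathcal H^{N-2}}+\varepsilon+\varepsilon'\big).$$

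So $U^\varepsilon$ converges in $\mathcal H^{N-2}$, locally uniformly in time, to a solution $\widetilde U$ of the Euler–Maxwell system. The same estimate gives uniqueness. By (A.6), the convergence also holds in $S^M(0,T)$ for every finite $T$.

By lower semicontinuity, $\widetilde U$ inherits the bounds in $L^\infty\mathcal H^N$, $S^M$ and $LE$. Also $\widetilde Y=0$. By (2.10), all the nonlinear terms in (2.1) belong to $L^1\mathcal H^{N-1}$, which proves scattering.

**Step 2. A uniform linear estimate.** Let $\Phi$ satisfy the constraints (1.4), with $\widehat\Phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Let $W_\Phi^\varepsilon$ be the dispersive part of the solution of (2.1) with $F=0$ and data $\Phi$. We claim that, for small $\varepsilon$,

$$\|W_\Phi^\varepsilon\|_{S^M(T,\infty)}\le C_\Phi\big(T^{\sigma-\frac12}+\varepsilon^{1/2}\big),\qquad T\ge1.\tag{5.1}$$

In Fourier variables, the system splits into a longitudinal block and two transverse blocks. Their characteristic equations are, respectively,

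$$\lambda^2+\varepsilon(2\mu+\nu)|\xi|^2\lambda+1+c^2|\xi|^2=0,\qquad (\lambda+\varepsilon\mu|\xi|^2)(\lambda^2+|\xi|^2)+\lambda=0.$$

At $\varepsilon=0$, the roots of each equation are simple. So the roots and the spectral projectors are smooth in $(\varepsilon,\xi)$ near $\{0\}\times\operatorname{supp}\widehat\Phi$. The roots are

$$\pm i\langle c\xi\rangle-\varepsilon\gamma,\qquad \pm i\langle\xi\rangle-\varepsilon\gamma,\qquad -\varepsilon\gamma,$$

where at $\varepsilon=0$ the functions $\gamma$ equal, respectively,

$$\tfrac12(2\mu+\nu)|\xi|^2,\qquad \tfrac12\mu|\xi|^2\langle\xi\rangle^{-2},\qquad \mu|\xi|^4\langle\xi\rangle^{-2}.$$

Thus $\operatorname{Re}\gamma\ge\gamma_0>0$ for small $\varepsilon$. The factors $e^{-\varepsilon t\gamma}$ and their $\xi$-derivatives are bounded uniformly in $t$ and $\varepsilon$.

Stationary phase now bounds each oscillating mode, and its derivatives, by $C_\Phi(1+t+|x|)^{-3/2}$. This gives the first term in (5.1). At $\varepsilon=0$, the map $U\mapsto W$ annihilates the eigenspace of the eigenvalue $0$. So the last mode contributes $\mathcal O(\varepsilon e^{-\gamma_0\varepsilon t/2})$ in every Schwartz seminorm. This gives the second term.

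**Step 3. Large times.** Define

$$\ell(T)=\limsup_{\varepsilon\to0}\|U^\varepsilon\|_{S^M(T,\infty)}.$$

This function is nonincreasing and $\mathcal O(\delta_0)$. We show that its limit $\ell(\infty)$ is zero.

Fix $T_0$, and let $\|\cdot\|_*=\|\cdot\|_{\mathcal H^{N-2}}+\|\cdot\|_{\mathcal B}$. By (A.4) and (A.6), the functions $\langle x\rangle\Omega^aF^\varepsilon(t)$ are bounded in $L^2$. Hardy's inequality and the linear energy estimate then show that $\Omega^aU^\varepsilon(T_0)$ is bounded in $\dot H^{-\vartheta}$, uniformly in $\varepsilon$. Since $\sigma<\vartheta$, Step 1 implies $\|U^\varepsilon(T_0)-\widetilde U(T_0)\|_*\to0$.

We can approximate $\widetilde U(T_0)$ in $\|\cdot\|_*$ by functions $\Phi$ as in Step 2. To do so, apply radial cutoffs in frequency, in space, and again in frequency, and then project onto the constraints.

On $[T_0,\infty)$, apply (2.8) to the difference between $U^\varepsilon$ and the linear solution with data $\Phi$ at time $T_0$. As in (2.10),

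$$\|F^\varepsilon\|_{\mathcal F^{N-1}(T_0,\infty)}\lesssim\delta_0\|U^\varepsilon\|_{S^M(T_0,\infty)}.$$

By (3.4), $\|U^\varepsilon-W^\varepsilon\|_{S^M}\lesssim\varepsilon^{1/4}$. Together with (5.1), these bounds give

$$\ell(T)\le C\|\widetilde U(T_0)-\Phi\|_*+C_\Phi(T-T_0)^{\sigma-\frac12}+C\delta_0\,\ell(T_0),\qquad T\ge T_0+1.$$

Let $T\to\infty$, then $\Phi\to\widetilde U(T_0)$, and then $T_0\to\infty$. We obtain $\ell(\infty)\le C\delta_0\ell(\infty)$. Hence $\ell(\infty)=0$ if $\bar\delta$ is small.

**Step 4. Conclusion.** Steps 1 and 3 show that $U^\varepsilon\to\widetilde U$ in $S^M(0,\infty)$, and so in $L^2(0,\infty;W^{M-2,\infty})$. The differences are uniformly Lipschitz in time with values in $W^{M-2,\infty}$. They therefore tend to zero in $L^\infty(0,\infty;W^{M-2,\infty})$. Interpolation with the uniform $H^N$ bound gives the result for $2<p<\infty$. □

## Appendix A. Some useful inequalities

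**Lemma A.1.** *Let $Z_1,Z_2$ have orders $m_1,m_2$, and suppose that together they contain at most four rotations. Then, for each $r$,*

$$\|Z_1f\,Z_2\phi\|_{L^2_\omega}\lesssim|f|_{m_1+2}\,|\phi|_{\max(m_2,\,m_1+m_2-2)}.\tag{A.1}$$

*If $Z_2$ contains a spatial derivative, the last factor $|\phi|_j$ may be replaced by $|\nabla\phi|_{j-1}$. For $1\le j\le N$ and $Z\in\mathcal Z_j$,*

$$|f\phi|_j\lesssim|f|_M|\phi|_j+|\nabla f|_{j-1}|\phi|_{M-2},\tag{A.2}$$

$$\|[Z,f]\phi\|_{L^2_\omega}\lesssim|f|_M|\phi|_{j-1}+|\nabla f|_{j-1}|\phi|_{M-2}.\tag{A.3}$$

*If $\Psi$ is smooth near $0$, $\Psi(0)=0$, and $\sup_r|n|_M$ is small, then*

$$|f\phi|_4\lesssim|f|_6|\phi|_4,\qquad |\Psi(n)|_j\lesssim|n|_j.\tag{A.4}$$

*Proof.* Let $a_1$ be the number of rotations in $Z_1$. If $a_1\le2$, use $H^2(\mathbb S^2)\subset L^\infty$ on the first factor. If $a_1=3$, use $H^1(\mathbb S^2)\subset L^4$ on both factors. If $a_1=4$, use $H^2(\mathbb S^2)\subset L^\infty$ on the second factor.

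No factor then carries more than four rotations. In the last two cases, the order of the second factor becomes $m_2+a_1-2\le m_1+m_2-2$. Commuting rotations past derivatives preserves the number of spatial derivatives. This proves (A.1) and the first part of (A.4).

For (A.2) and (A.3), expand by Leibniz' rule. If $m_1\le M-2$, apply (A.1), noting that $m_1\ge1$ in the commutator. Otherwise $Z_1$ contains a spatial derivative and $m_2+2\le N-M+3\le M-2$, so we apply (A.1) with the factors exchanged.

Finally, $Z\Psi(n)$ is a sum of terms $\Psi^{(l)}(n)Z_1n\cdots Z_ln$, where we let $Z_l$ have the largest order. The other factors have order at most $N/2\le M-2$. Those with at most two rotations are bounded pointwise. At most one has three or more rotations, and it is combined with $Z_ln$ by (A.1). □

**Lemma A.2.** *For $2\le p<\infty$,*

$$\|f_k(r\,\cdot)\|_{L^2_\omega}\lesssim2^{3k/p}\langle2^kr\rangle^{-2/p}\|f_k\|_{L^p_rL^2_\omega}.\tag{A.5}$$

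*Moreover,*

$$\langle r\rangle|f|_j\lesssim\|f\|_{\mathcal H^{j+2}},\qquad |f|_j\lesssim\|\nabla f\|_{\mathcal H^{j+1}},\tag{A.6}$$

$$\|f\|_{S^j}\lesssim\sum_{|a|\le4}\|\Omega^af\|_{L^2\dot H^{3/4}}+\|\nabla f\|_{L^2\mathcal H^{j+1}},\tag{A.7}$$

$$\|f\|_{LE^j}\lesssim\sum_{|a|\le4}\|\Omega^af\|_{L^2\dot H^{1/2}}+\|\nabla f\|_{L^2\mathcal H^{j-1}},\tag{A.8}$$

$$\sum_{k\le0}2^{-\sigma k}\|f_k\|_{L^1L^2}\lesssim\|f\|_{\mathcal F^0}.\tag{A.9}$$

*A multiplier whose symbol satisfies $|\partial^\alpha\kappa(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$ is bounded on $LE^0$. If it is rotation-equivariant, it is bounded on every $LE^j$. In particular, $J$ is bounded on these spaces uniformly in $\varepsilon$.*

*Proof.* By scaling, it suffices to prove (A.5) for $k=0$. Write $f_0=\phi*f_0$, with $\phi$ a radial Schwartz function. For every unit vector $e$,

$$\int_{\mathbb S^2}|\phi(re-s\omega)|\,d\omega\lesssim\langle r\rangle^{-2}\langle r-s\rangle^{-10}.$$

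Schur's test on the sphere and Hölder's inequality in $s$ give (A.5).

Taking $p=2$ and summing in $k$ proves (A.6). It also shows that $\|f_k\|_{S^0}$ is bounded by $2^{(1-\sigma)k}\|f_k\|_{L^2L^2}$ for $k\le0$, and by $2^{3k/2}\|f_k\|_{L^2L^2}$ for $k>0$. Since $1-\sigma>3/4$, (A.7) follows.

For (A.8), use $\|f\|_{L^2(|x|\le R)}\lesssim R^{1/2}\|f\|_{L^3}\lesssim R^{1/2}\|f\|_{\dot H^{1/2}}$ on the purely angular derivatives, and $L^2L^2\subset LE^0$ on the others.

For (A.9), Bernstein's inequality gives

$$\|\Delta_k(\mathbf 1_{|x|\in I_R}f)\|\lesssim\min\{1,(2^kR)^{3/2}\}\,\|f\|_{L^2(|x|\in I_R)}.$$

Multiply by $2^{-\sigma k}$, and sum first in $k$ and then in $R$.

Finally, the multiplier is bounded on $L^2$, and its kernel is $\mathcal O(|x|^{-3})$ away from the origin. To estimate it on $\{|x|\le R\}$, use the $L^2$ bound for the part of $f$ in $\{|x|\le4R\}$. Each shell $I_{R'}$ with $R'>4R$ contributes at most $CR^{3/2}(R')^{-1}\|f\|_{LE^0}$. The sum is $\mathcal O(R^{1/2}\|f\|_{LE^0})$. □
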